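\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\la}{\langle\!\langle}
\newcommand{\ra}{\rangle\!\rangle}

\begin{document}

\title[Theta lifting of cuspidal unipotent representations]{A short proof of the theta lifting of cuspidal unipotent representations to odd orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
D. Liu and Z. Wang determined the first theta lifting of the cuspidal unipotent representation of a finite symplectic group to the odd orthogonal groups. We give a short proof of their theorem, valid over every finite field of odd characteristic. A single double sum of Heisenberg operators gives both the first occurrence and the dimension of the lifting, which is then recognized from Lusztig's list of degrees. Neither the uniform projection of the Weil character nor the conservation relation is used.
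\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a finite field with $q$ elements, $q$ odd. For unitary and symplectic-even orthogonal dual pairs over $\F$, J. Adams and A. Moy \cite{AM} proved that the first theta lifting of a cuspidal unipotent representation is again cuspidal unipotent. For symplectic-odd orthogonal pairs a quadratic twist appears, as was shown by D. Liu and Z. Wang \cite{LW}. The purpose of this paper is to give a simpler proof of their result.

To state it, let $\chi$ be the spinor norm character of $SO_{2n+1}$, that is, its linear character of order 2 (or the trivial character if $n=0$). An irreducible representation of $SO_{2n+1}$ is called a \emph{$\theta$-representation} if it occurs in one of the Deligne-Lusztig characters $R_{T,\chi|_T}=\chi R_{T,1}$. So the $\theta$-representations are the twists by $\chi$ of the unipotent ones. A $\theta$-representation of $O_{2n+1}=SO_{2n+1}\times\{\pm I\}$ is an extension of such a twist. There are two Witt towers $\{O^\epsilon_{2m+1}\}_{m\geq 0}$, $\epsilon=\pm$, of odd orthogonal groups. The following is \cite[Theorem 1.1]{LW}, where $q$ is assumed to be large.

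\begin{theorem}\label{main}
Let $q$ be odd, $n=k(k+1)$ and $\epsilon=\pm$. The theta lifting of the cuspidal unipotent representation $\lambda_k$ of $Sp_{2n}$ to $O^\epsilon_{2m+1}$ is zero for $m<n$. For $m=n$ it is the unique cuspidal $\theta$-representation of $O^\epsilon_{2n+1}$ with trivial central character.
\end{theorem}

The proof in \cite{LW} rests on S.-Y. Pan's formula \cite{P2} for the uniform projection of the Weil character, which builds on B. Srinivasan's work \cite{S}. It also uses an occurrence theorem of R. Howe, the irreducibility and cuspidality of first liftings \cite{MVW}, and the conservation relation, obtained in \cite{P1} by passing to $p$-adic groups. Since then Pan has removed the restriction on $q$ \cite{P3} and described the whole correspondence \cite{P4}. J.-J. Ma, C. Qiu and J. Zou \cite{MQZ} have proved the conservation relation by means of Hecke algebras. S. Kriz \cite{K1,K2,K3} has given another complete description, using endomorphism algebras, dimension counts and interpolation categories. See \cite{Au} for a survey.

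Our proof takes no result on the theta correspondence as input. Let $V$ be the orthogonal space, of dimension $2m+1$, and let $W$ be the symplectic space. We add up the Heisenberg operators $\rho(v\otimes w)$ over all isotropic $v\in V$ and all $w\in W$, in the two possible orders. This shows that the dimensions $d_m$ of the liftings of $\lambda_k$ satisfy
\[
(q^{2m}-1)\,d_{m-1}=(q^{2(m-n)}-1)\,d_m .
\]
It follows that the first occurrence is at $m=n$, and that $d_n=\dim\lambda_k$. On the other hand, the cuspidal unipotent representation of $SO_{2n+1}$ and its twist have this dimension, and all other cuspidal representations are larger. The value of $d_{n+1}$ decides between the two.

Besides two basic properties of the Weil representation, we quote only G. Lusztig's classification of the characters of classical groups, with their degrees. This classification already underlies the statement of Theorem \ref{main}. The further results of \cite{LW}, on $\theta$-representations of $Sp_{2n}$ and on Harish-Chandra series, are not treated here.

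Several of our tools are not new. Lemma \ref{gauss} is a special case of the known expansion of Weil operators in Heisenberg operators (see \cite{T}), and Proposition \ref{cusp} is the argument of S. Kudla \cite{Ku} and \cite[Chap.~3]{MVW}. Sums of Heisenberg operators and comparisons of dimensions are central in \cite{K1,K2}. The last step of the proof is an instance of the link between first occurrence and Hecke algebra parameters established in \cite{MQZ}. The simplification comes from Proposition \ref{key}, a finite analogue of the relation between the Casimir operators of a real dual pair, combined with Lemma \ref{small}.

In \S\ref{sec2} we recall Lusztig's results and find the smallest cuspidal representations of $SO_{2n+1}$. In \S\ref{sec3} we prove the operator identity and deduce Theorem \ref{main}.

\medskip
\noindent Notations: Representations are complex, and are identified with their characters. We write $p$ for the characteristic of $\F$ and $\eta$ for the quadratic character of $\F^\times$. Theorem \ref{main} is trivial for $k=0$, where the Weil representation is the trivial representation of $Sp_0\times O_1$. \emph{From now on $k\geq1$ and $n=k(k+1)$.}

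\section{Cuspidal representations and their degrees}\label{sec2}

\subsection{Lusztig's classification}
For a finite reductive group $C$ having a unique cuspidal unipotent representation $u$, put
\[
\nu(C)=|C|_{p'}/u(1).
\]
This quantity is multiplicative on direct products. The following facts are due to Lusztig \cite{L}. See also \cite[\S\S13.7, 13.8]{C} for (i) and (iii), and \cite[\S2.6 and Theorem 3.2.22]{GM} for (ii).

\begin{theorem}\label{lusztig}
(i) The groups $Sp_{2r}$ and $SO_{2r+1}$ have a cuspidal unipotent representation exactly when $r=j(j+1)$, and $U_r$ has one exactly when $r=j(j+1)/2$. It is then unique, and
\begin{align}
\nu(Sp_{2r}(q))=\nu(SO_{2r+1}(q))&=q^{r(4j+5)/6}\cdot 2^j\prod_{i=1}^{2j}(1+q^{-i})^{2j+1-i},\label{nuC}\\
\nu(U_r(q))&=q^{r(j+2)/3}\prod_{i=1}^{j}(1+q^{1-2i})^{j+1-i}.\label{nuU}
\end{align}

(ii) Let $\sigma$ be an irreducible cuspidal representation of $SO_{2n+1}$, lying in the Lusztig series of a semisimple element $s\in Sp_{2n}$. Then the centralizer $C$ of $s$ is a product of groups $Sp_{2r}(q)$ and $U_r(q^f)$, each of which has a cuspidal unipotent representation. Their ranks, $r$ and $rf$ respectively, add up to $n$, and
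\[
\sigma(1)=|SO_{2n+1}|_{p'}/\nu(C).
\]
If $C=Sp_{2n}$, that is $s=\pm1$, then $\sigma$ or $\chi\sigma$ is unipotent.

(iii) Let $\lambda'_k$ be the cuspidal unipotent representation of $SO_{2n+1}$. The parabolically induced representation $R^{SO_{2n+3}}_{GL_1\times SO_{2n+1}}(1\otimes\lambda'_k)$ is a sum of two irreducible representations, whose degrees are in the ratio $1:q^{2k+1}$.
\end{theorem}

Formulas (\ref{nuC}) and (\ref{nuU}) are the usual degree formulas for the symbol $\binom{0\ 1\ \cdots\ 2j}{-}$ and the partition $(j,j-1,\ldots,1)$, with the leading power of $q$ taken out. By (\ref{nuC}) we have $\lambda_k(1)=\lambda'_k(1)$. Since $\chi$ is trivial on unipotent elements, $\chi\lambda'_k$ is the unique cuspidal $\theta$-representation of $SO_{2n+1}$.

We need two more standard remarks on $\lambda_k$. First, $-I$ acts trivially on it, because unipotent representations occur in the cohomology of subvarieties of the flag variety. Second, conjugation by a symplectic similitude preserves both unipotence and cuspidality, so it fixes $\lambda_k$ by uniqueness.

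\subsection{The smallest cuspidal representations}

\begin{lemma}\label{small}
Every irreducible cuspidal representation of $SO_{2n+1}$ other than $\lambda'_k$ and $\chi\lambda'_k$ has degree greater than $\lambda'_k(1)$.
\end{lemma}

\begin{proof}
Put $B=q^{(4k+5)/6}$, so that $\nu(SO_{2n+1})>B^n$ by (\ref{nuC}). By Theorem \ref{lusztig} (ii), it is enough to show that if $C\neq Sp_{2n}$, then each nontrivial factor $C_0$ of $C$ satisfies $\nu(C_0)<B^{\operatorname{rank}C_0}$.

Let $C_0=Sp_{2r}(q)$ with $r=j(j+1)<n$, so that $1\le j\leq k-1$. The factor $2^j\prod_i(1+q^{-i})^{2j+1-i}$ in (\ref{nuC}) is less than $2^r$. Indeed, for $j=1$ it is at most $320/81$, and for $j\geq2$ it is at most $2^j\exp(2j\sum_{i\geq1}3^{-i})<8^j$. As $2<q^{2/3}$, we get
\[
\nu(C_0)<\big(2q^{(4k+1)/6}\big)^r<B^r .
\]

Let $C_0=U_r(q^f)$ with $r=j(j+1)/2$. Since $r\leq n<k(2k+1)$, we have $j\leq 2k-1$. The product in (\ref{nuU}) has $r$ factors, each at most $4/3$. As $4/3<q^{1/2}$, we get
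\[
\nu(C_0)\leq\big(\tfrac43\,q^{(2k+1)/3}\big)^{rf}<B^{rf}.\qedhere
\]
\end{proof}

\section{Weil representations and first occurrence}\label{sec3}

\subsection{Weil representation and theta lifting}
Fix a nontrivial additive character $\psi$ of $\F$, and let $(\bW,\la\,,\ra)$ be a symplectic space. The Heisenberg representation is an irreducible family of operators $\rho(x)$, $x\in\bW$, on a space $\cH$ of dimension $|\bW|^{1/2}$. The Weil representation $\omega$ of $Sp(\bW)$ acts on the same space, and
\[
\rho(x)\rho(y)=\psi\big(\tfrac12\la x,y\ra\big)\rho(x+y),\qquad \omega(g)\rho(x)\omega(g)^{-1}=\rho(gx).
\]
We shall use two standard properties; see \cite[Theorem 2.4]{G} and \cite[Chap.~2]{MVW} for the first, and \cite{H} for the second.

\begin{itemize}
\item[(W1)] Let $U\subset\bW$ be totally isotropic. The space $\cH^U$ of vectors fixed by $\rho(U)$ is the Heisenberg representation of $U^\perp/U$, and $\cH=\bigoplus_{z\in\bW/U^\perp}\rho(z)\cH^U$. If $g$ stabilizes $U$ and $\det(g|_U)$ is a square, then $g$ acts on $\cH^U$ through the Weil representation of $Sp(U^\perp/U)$.
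\item[(W2)] $|\operatorname{tr}\omega(g)|^2=|\ker(g-1)|$ for all $g\in Sp(\bW)$.
\end{itemize}

Now let $(W,\langle\,,\rangle)$ be a symplectic space of dimension $2n$, and write $G=Sp(W)$ and $\lambda=\lambda_k$. Fix either of the two Witt towers, and let $V=V_m$ be its member of dimension $2m+1$, with symmetric form $(\,,)$. Take $\bW=V\otimes W$, with $\la v\otimes w,v'\otimes w'\ra=(v,v')\langle w,w'\rangle$. The theta lifting of $\lambda$ to $O(V_m)$ is
\[
\Theta_m=\operatorname{Hom}_G(\lambda,\cH).
\]
We put $d_m=\dim\Theta_m$ and $d_{-1}=0$. Let $e$ be the central idempotent of $\mathbb{C}[G]$ attached to $\lambda$, so that $e\cH\cong\lambda\otimes\Theta_m$. Since $\lambda$ is cuspidal, $e$ kills every vector that is fixed by the unipotent radical of a proper parabolic subgroup of $G$.

For isotropic $v\in V$ and arbitrary $w\in W$, the subspaces $v\otimes W$ and $V\otimes w$ of $\bW$ are totally isotropic. The projections onto $\cH^{v\otimes W}$ and $\cH^{V\otimes w}$ are
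\[
E_v=q^{-2n}\sum_{y\in W}\rho(v\otimes y),\qquad E'_w=q^{-2m-1}\sum_{u\in V}\rho(u\otimes w).
\]
In particular $E_0=E'_0=1$. The operator $E_v$ commutes with $G$, so it acts on $\Theta_m$. For $v\neq0$ we have $v^\perp/\F v\cong V_{m-1}$, and (W1) gives
\begin{equation}\label{Ev}
E_v\Theta_m\cong\Theta_{m-1}.
\end{equation}
Here the stabilizer of $\F v$ in $SO(V_m)$ acts through its quotient $SO(V_{m-1})$, because its determinants on $v\otimes W$ are $2n$-th powers. For $w\neq0$, the unipotent radical of the stabilizer of $\F w$ in $G$ acts trivially on $V\otimes w$ and on $V\otimes(w^\perp/\F w)$. By (W1) it fixes $E'_w\cH$ pointwise, so
\begin{equation}\label{Ew}
eE'_w=0\qquad(w\neq0).
\end{equation}

\subsection{An identity of operators}
For $w\in W$ and $c\in\F^\times$, let $t_{w,c}\in G$ be the transvection $y\mapsto y+c^{-1}\langle y,w\rangle w$. Put $\gamma=\sum_{v\in V}\psi(\frac12(v,v))$.

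\begin{lemma}\label{gauss}
We have $\displaystyle\sum_{v\in V}\psi\big(\tfrac c2(v,v)\big)\rho(v\otimes w)=\eta(c)\,\gamma\,\omega(t_{w,c})$.
\end{lemma}

\begin{proof}
Call the left side $A$, and write $t=t_{w,c}$. Let $u\in V$, $y\in W$ and $b=\langle y,w\rangle$. Multiplying out, we find that $A\rho(u\otimes y)$ and $\rho(u\otimes ty)A$ are both equal to
\[
\sum_{v-v'=c^{-1}bu}\psi\big(\tfrac c2(v,v')\big)\rho(v\otimes w+u\otimes y),
\]
where $v$ is the summation variable of $A$ in the first product and $v'$ is that in the second. By Schur's lemma, $A$ is a scalar multiple of $\omega(t)$. On the nonzero space $\cH^{V\otimes w}$, the operator $\omega(t)$ is trivial by (W1), while $A$ is the Gauss sum $\sum_v\psi(\frac c2(v,v))=\eta(c)^{2m+1}\gamma=\eta(c)\gamma$.
\end{proof}

\begin{proposition}\label{key}
For every $m\geq0$, we have on $\Theta_m$
\[
\sum_{v\neq0,\ (v,v)=0}E_v=q^{2(m-n)}-1 .
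\]
\end{proposition}

\begin{proof}
Consider the operator
\[
\sum_{c\in\F}\ \sum_{v\in V}\ \sum_{w\in W}\psi\big(\tfrac c2(v,v)\big)\rho(v\otimes w).
\]
Summing over $c$ first keeps only the isotropic $v$. Summing over $v$ first gives $q^{2m+1}E'_w$ if $c=0$, and the expression of Lemma \ref{gauss} if $c\neq0$. Hence
\begin{equation}\label{casimir}
q^{2n+1}\sum_{(v,v)=0}E_v=q^{2m+1}\sum_{w\in W}E'_w+\gamma\,\omega(\tau),
\end{equation}
where $\tau=\sum_{w\in W}\sum_{c\neq0}\eta(c)\,t_{w,c}\in\mathbb{C}[G]$.

If $g$ is a similitude of $W$ with multiplier $\mu$, then $gt_{w,c}g^{-1}=t_{gw,\mu c}$, so $g\tau g^{-1}=\eta(\mu)\tau$. Taking $\mu=1$ shows that $\tau$ is central, so it acts on $\lambda$ by a scalar. Taking $\mu$ to be a nonsquare shows that this scalar is zero, because conjugation by $g$ fixes $\lambda$. Now multiply (\ref{casimir}) by $e$. By (\ref{Ew}) the right side becomes $q^{2m+1}e$. Dividing by $q^{2n+1}$ and subtracting the term $v=0$ gives the result.
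\end{proof}

\subsection{First occurrence}
Two consequences lead to Theorem \ref{main}. The first gives the dimensions of all the liftings.

\begin{proposition}\label{dim}
We have $d_m=0$ for $m<n$, and
\[
d_m=\lambda(1)\prod_{i=1}^n\frac{q^{2(m-n+i)}-1}{q^{2i}-1}\qquad\text{for } m\geq n .
\]
In particular $d_n=\lambda(1)$ and $d_{n+1}=\lambda(1)(q^{2n+2}-1)/(q^2-1)$.
\end{proposition}

\begin{proof}
The space $V_m$ has $q^{2m}-1$ nonzero isotropic vectors. Taking traces in Proposition \ref{key} and using (\ref{Ev}), we get
\[
(q^{2m}-1)\,d_{m-1}=(q^{2(m-n)}-1)\,d_m .
\]
For $m<n$ the left side is nonnegative and $q^{2(m-n)}-1<0$, so $d_m=0$. For $m\geq n$ the recursion gives the stated formula with $d_n$ in place of $\lambda(1)$. Since $|G|=q^{n^2}\prod_{i=1}^n(q^{2i}-1)$, it follows that $q^{-n(2m+1)}d_m\to d_n/|G|$ as $m\to\infty$. On the other hand,
\[
d_m=\frac1{|G|}\sum_{g\in G}\overline{\lambda(g)}\operatorname{tr}\omega(g).
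\]
Here $\operatorname{tr}\omega(1)=q^{n(2m+1)}$, while $|\operatorname{tr}\omega(g)|\leq q^{(n-1/2)(2m+1)}$ for $g\neq1$ by (W2). So the same limit equals $\lambda(1)/|G|$.
\end{proof}

The second is the cuspidality of the first lifting. It is classical, and we include a proof.

\begin{proposition}\label{cusp}
Every constituent of the restriction of $\Theta_n$ to $SO(V_n)$ is cuspidal.
\end{proposition}

\begin{proof}
Let $X\neq0$ be a totally isotropic subspace of $V=V_n$, and let $N$ be the unipotent radical of its stabilizer. We must show that $e$ kills every $N$-fixed vector of $\cH$. Write $V=X\oplus V'\oplus X^*$, with $X^*$ totally isotropic and dual to $X$, and $V'=(X\oplus X^*)^\perp$. Put $U=X\otimes W$. By (W1), $\cH$ is the direct sum of the spaces $\rho(z)\cH^U$ with $z\in X^*\otimes W$, and for $h\in N$ and $\xi\in\cH^U$ we have
\begin{equation}\label{Naction}
\omega(h)\rho(z)\xi=\rho(hz)\xi=\psi\big(-\tfrac12\la z,hz\ra\big)\,\rho(z)\rho(hz-z)\xi .
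\end{equation}
Since $hz-z\in U^\perp$, each summand is stable under $N$. So it suffices to consider a nonzero $N$-fixed vector of the form $\rho(z)\xi$.

If $z=0$, then $\xi\in E_v\cH$ for any nonzero $v\in X$. We have $eE_v=0$ by (\ref{Ev}), because $d_{n-1}=0$.

If $z\neq0$, write $z=\sum x_i\otimes y_i$ with both the $x_i$ and the $y_i$ linearly independent, and let $Y$ be the span of the $y_i$. Modulo $X$, every linear map $X^*\to V'$ is the restriction of $h-1$ for some $h\in N$. Hence $hz-z$ runs through $V'\otimes Y$ modulo $U$, and (\ref{Naction}) shows that $\xi$ is a common eigenvector of $\rho(V'\otimes Y)$. This forces $V'\otimes Y$ to be totally isotropic. As $V'$ is nondegenerate of odd dimension, $Y$ is totally isotropic too. Then $\la z,hz\ra=0$, so all the eigenvalues are 1, and $\xi$ lies in $\cH^{U'}$ for $U'=U\oplus(V'\otimes Y)$. The unipotent radical of the stabilizer of $Y$ in $G$ fixes $z$, acts unipotently on $U'$, and acts trivially on $U'^\perp/U'=V'\otimes(Y^\perp/Y)$. By (W1) it fixes $\rho(z)\xi$, and therefore $e\rho(z)\xi=0$.
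\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{dim}, $\Theta_m=0$ for $m<n$ and $\dim\Theta_n=\lambda'_k(1)$. By Proposition \ref{cusp} and Lemma \ref{small}, the restriction of $\Theta_n$ to $SO_{2n+1}$ is therefore irreducible, and is equal to $\lambda'_k$ or $\chi\lambda'_k$.

Suppose that it is $\lambda'_k$. On $\Theta_{n+1}$, Proposition \ref{key} reads $\sum_{v\neq0} E_v=q^2-1$, so the subspaces $E_v\Theta_{n+1}$ with $v\neq0$ span $\Theta_{n+1}$. They are permuted transitively by $SO_{2n+3}$, as are the isotropic lines. By (\ref{Ev}) and Frobenius reciprocity, $\Theta_{n+1}$ is a quotient of
\[
R^{SO_{2n+3}}_{GL_1\times SO_{2n+1}}(1\otimes\lambda'_k),
\]
which has dimension $D=\lambda(1)(q^{2n+2}-1)/(q-1)$. By Theorem \ref{lusztig} (iii), a nonzero proper quotient has dimension $D/(q^{2k+1}+1)$ or $Dq^{2k+1}/(q^{2k+1}+1)$. But $d_{n+1}=D/(q+1)$ by Proposition \ref{dim}, and this is a contradiction since $k\geq1$. Hence $\Theta_n$ restricts to $\chi\lambda'_k$.

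Finally, $-I\in O(V_n)$ and $-I\in G$ define the same element of $Sp(\bW)$, and the latter acts trivially on $\lambda$. So $\Theta_n$ is the extension of $\chi\lambda'_k$ with trivial central character. The argument applies to both Witt towers.
\end{proof}

\end{document}
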